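\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Or}{{\rm O}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}

\begin{document}
\title[Enriques surfaces]{Classification of the dual graphs of classical and supersingular Enriques surfaces in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the dual graphs of all $(-2)$-curves on classical and supersingular Enriques surfaces, with no assumption on the automorphism group. There are exactly 89 graphs in the classical case and 64 in the supersingular case, and we find the number of moduli for each. Eight of them are the finite graphs of Katsura, Kond\=o and Martin. Exactly eight others belong to surfaces whose automorphism group is infinite and word-hyperbolic.
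\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic 2. The aim of this paper is to find every graph, finite or infinite, which occurs as the dual graph of all $(-2)$-curves on a classical or supersingular Enriques surface.

Enriques surfaces with finite automorphism group were classified by Nikulin \cite{N} and Kond\=o \cite{Ko1} over the complex numbers, and by Martin \cite{Ma} in positive characteristic when the canonical cover is \'etale. For the two remaining classes of surfaces the answer is the following.

\begin{theorem}\label{KKM}{\rm (Katsura, Kond\=o and Martin \cite[Theorems 1.3, 1.4]{KKM})}
A classical or supersingular Enriques surface has a finite automorphism group precisely when its dual graph is one of eight graphs, named
$$\tilde E_8,\quad \tilde E_7+\tilde A_1^{(1)},\quad \tilde E_6+\tilde A_2,\quad \tilde D_8,\quad {\rm VII},\quad \tilde E_7+\tilde A_1^{(2)},\quad \tilde D_4+\tilde D_4,\quad {\rm VIII}.$$
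All eight occur on classical surfaces, and exactly the first five on supersingular ones.
\end{theorem}

Katsura and Sch\"utt \cite{KS} then determined the moduli and the automorphism groups of all these surfaces. Martin, Mezzedimi and Veniani \cite{MMV} extended the classification to virtually abelian automorphism groups. In other directions, Kond\=o \cite{Ko2} classified the Enriques surfaces covered by the $K3$ surface with Artin invariant 1, and Sch\"utt \cite{Sch} studied configurations of nine $(-2)$-curves. Outside characteristic 2, arbitrary surfaces are studied through Nikulin's root invariant, which is defined on the $K3$ cover (see \cite{N}, \cite{BS}, \cite{BG2}). A recent theorem of Brandhorst, Martin and Schnieders \cite{BMS} allows us to use its reduction modulo 2 in our situation, where the cover may be a non-normal rational surface.

To state the results we need names for infinite graphs. Put $L=\Num(X)$ and $V=L/2L$, with the quadratic form $q(x)=x^2/2 \bmod 2$. A set of vectors with $q=1$ is \emph{closed} if it contains $u+v$ whenever it contains $u,v$ with $u\cdot v=1$. Let $\Delta(X)\subset V$ be the smallest closed set containing the classes of all $(-2)$-curves. The \emph{type} of $X$ is $\Delta(X)$ up to isometries of $V$. The dual graph is recovered from the type as follows: the $(-2)$-vectors of $L$ with class in $\Delta(X)$ cut the positive cone into chambers, and the $(-2)$-curves are the walls of one chamber (Lemma \ref{roots}). We use three series of closed sets. Each set is well defined up to isometry by Witt's theorem.

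\smallskip
\noindent{\bf The types $[\lambda]$.} Let $V_n$ be the ${\bf F}_2$-space of even subsets of $\{1,\dots,n\}$, taken modulo the whole set if $n$ is even. If $n\not\equiv2\bmod4$, it carries the form $q(I)=|I|/2$. Subsets with two or four elements are called \emph{duads} or \emph{tetrads}. We view a partition $\lambda$ of $n$ as a division of $\{1,\dots,n\}$ into $\ell(\lambda)$ blocks. Let $\Delta_\lambda\subset V_n$ be the set of duads contained in a block, and let $S_\lambda$ be its span.

A partition $\lambda$ of 12 is \emph{admissible} if the number of its odd parts is not 2 and some part is not divisible by 4. There are $8,20,10,5,2,1$ of them with $0,4,6,8,10,12$ odd parts, hence 46 in all. For such $\lambda$, let $[\lambda]$ be the image of $\Delta_\lambda$ under an isometric embedding $S_\lambda\to V$. Thus $[1^{12}]$ is the empty set.

\smallskip
\noindent{\bf The types $[\mu;i]$.} Let $\mu$ be a partition of 8 into even parts and let $i\in\{0,1,2\}$. Embed $V_8$ in $V$. Then $[\mu;i]$ is the union of $\Delta_\mu$ and the non-zero vectors of an $i$-dimensional anisotropic subspace of $V_8^\perp$. There are 15 such types.

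\smallskip
\noindent{\bf The types $\Delta_0+\Delta_1$.} Let $U\perp P\subset V$, where $q|_U=0$, $P$ is anisotropic, $\dim U=d$ and $\dim P=p$. Put $S=(U\perp P)^\perp$ and $n=\dim S/U=10-2d-p$. The set
$$\{v\in S\setminus S^\perp : q(v)=1\}$$
is denoted by $O_n^+$, $O_n$ or $O_n^-$ according as $p=0,1$ or $2$. If $(d,p)=(2,0)$, then $S/U\cong V_7$, and $\Sigma_7\subset S$ denotes the preimage of the 21 duads. For one of these sets $\Delta_0$, we write $\Delta_0+\Delta_1$ for its union with one of the following subsets $\Delta_1$ of $S^\perp$:
$$\emptyset,\quad A_1=\{u\},\quad 2A_1=\{u,u+w\},\quad A_2=P\setminus\{0\},\quad A_3=A_2\cup(A_2+w).$$
Here $0\ne u\in P$ and $0\ne w\in U$, and $p=2$ in the last two cases. We put $r=0,1,2,2,3$ in the five cases.

\smallskip
For a surface $X$ over an algebraically closed extension of $k$, let $\td(X)$ be the least transcendence degree over $k$ of a field of definition. The \emph{number of moduli} of a class of surfaces is the maximum of $\td(X)$ on that class.

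\begin{theorem}\label{mainS}
Let $X$ be a supersingular Enriques surface.
\begin{itemize}
\item[(A)] The type of $X$ is one of the $64$ supersingular types in Table {\rm\ref{types}}. The type and the dual graph of all $(-2)$-curves determine each other.
\item[(B)] All $64$ types occur over $k$. The number of moduli of each is one less than the entry ``{\rm dim}'' of the table.
\end{itemize}
\end{theorem}

\begin{theorem}\label{mainC}
Let $X$ be a classical Enriques surface.
\begin{itemize}
\item[(A)] The type of $X$ is one of the $89$ classical types in Table {\rm\ref{types}}. The type and the dual graph of all $(-2)$-curves determine each other.
\item[(B)] All $89$ types occur over $k$. The number of moduli of each is the entry ``{\rm dim}'' of the table.
\end{itemize}
\end{theorem}

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
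Type & $(d,p)$ & $|\Delta_0|$ & classical & supersingular & dim\\ \hline
$[\lambda]$, all parts even & & & yes & yes & $\ell(\lambda)-1$\\
$[\lambda]$, some part odd & & & yes & yes & $\ell(\lambda)-2$\\
$[\mu;i]$ & & & yes & no & $\ell(\mu)+2-i$\\ \hline
$O_2^-+\Delta_1$ & $(3,2)$ & 24 & $\emptyset,A_1,2A_1,A_2,A_3$ & $\emptyset,A_1,A_2$ & $6-r$\\
$O_4^-+\Delta_1$ & $(2,2)$ & 40 & $\emptyset,A_1,2A_1,A_2,A_3$ & $\emptyset,A_1,A_2$ & $5-r$\\
$O_6^-+\Delta_1$ & $(1,2)$ & 72 & $\emptyset,A_1,2A_1,A_2,A_3$ & $\emptyset,A_1,A_2$ & $4-r$\\
$O_8^-+\Delta_1$ & $(0,2)$ & 136 & $\emptyset,A_1,A_2$ & $\emptyset,A_1,A_2$ & $3-r$\\ \hline
$O_5+\Delta_1$ & $(2,1)$ & 60 & $\emptyset,A_1$ & $\emptyset$ & $4-r$\\
$O_7+\Delta_1$ & $(1,1)$ & 126 & $\emptyset,A_1$ & $\emptyset$ & $3-r$\\
$O_9+\Delta_1$ & $(0,1)$ & 255 & $\emptyset,A_1$ & $\emptyset$ & $2-r$\\ \hline
$\Sigma_7$ & $(2,0)$ & 84 & yes & yes & 3\\
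$O_6^+$ & $(2,0)$ & 112 & yes & no & 2\\
$O_8^+$ & $(1,0)$ & 240 & yes & yes & 2\\
$O_{10}^+$ & $(0,0)$ & 496 & yes & yes & 1\\ \hline
\end{tabular}
\medskip
\caption{The types. Where $\Delta_1$ appears, its possible values are listed.}
\label{types}
\end{table}

The canonical cover is normal exactly for the types $[\lambda]$ and $[\mu;i]$. The type also determines $\Aut(X)$ up to finite kernel and finite index. The next theorem locates the graphs of Theorem \ref{KKM} in the table and extends that classification from finite to hyperbolic groups. The corresponding question for $K3$ surfaces was studied by Fujiwara, Oguiso and Yu \cite{FOY}.

\begin{theorem}\label{mainAut}
Let $X$ be a classical or supersingular Enriques surface.
\begin{itemize}
\item[(1)] $\Aut(X)$ is finite exactly for the following types, listed in the order of Theorem {\rm\ref{KKM}:}
$$O_{10}^+,\quad O_9,\quad O_8^-+A_2,\quad O_8^+,\quad [10,2],\quad O_9+A_1,\quad O_6^+,\quad O_6^-+A_3.$$
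\item[(2)] $\Aut(X)$ is infinite and word-hyperbolic exactly for the types
$$[6,6],\quad \Sigma_7,\quad O_7,\quad O_7+A_1,\quad O_8^-+A_1,\quad O_6^-+A_2,\quad O_6^-+2A_1,\quad O_4^-+A_3.$$
\item[(3)] For all other types, $\Aut(X)$ contains ${\bf Z}^2$.
\end{itemize}
\end{theorem}

We do not determine the infinite groups $\Aut(X)$ exactly, nor whether the surfaces of a given type form an irreducible family.

The proof is organized as follows. In Section \ref{cond} we read $\Delta(X)$ from the N\'eron--Severi lattice of a resolution of the canonical cover. For a normal cover this leads to duads in twelve letters. For a non-normal cover it gives eight mutually orthogonal elements of $\Delta(X)$, and the classification of groups generated by transvections then leaves few possibilities. Part (A) of Theorems \ref{mainS} and \ref{mainC} follows in Section \ref{possible}. We prove part (B) in Section \ref{normal} by deforming the surfaces of \cite{Ko2}, and in Section \ref{nonnormal} by finding the rational $2$-sections of the normal forms of \cite{KS}. Theorem \ref{mainAut} is proved in Section \ref{aut}.

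From now on every Enriques surface is classical or supersingular, and $\Delta=\Delta(X)$.

\section{Preliminaries}

\subsection{$(-2)$-curves}

The lattice $L$ is even and unimodular of signature $(1,9)$. A \emph{root} is a vector of square $-2$. Let $\Or^+(L)$ be the group of isometries preserving the positive cone. It is transitive on the roots and maps onto $\Or(V)$ (see \cite{CD}, \cite{Al}). Let $G_0$ be the kernel of this map. Let $W(X)$ be the group generated by the reflections in the $(-2)$-curves, and let $\Phi$ be the union of the $W(X)$-orbits of these curves. Then $\Delta$ is the image of $\Phi$ in $V$. The nef cone is a chamber of $W(X)$, and each element of $\Phi$ is, up to sign, a sum of $(-2)$-curves.

We regard a closed set as a graph by joining $u$ and $v$ when $u\cdot v=1$. Its components are the orbits of the group generated by its transvections $x\mapsto x+(x\cdot u)u$.

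\begin{prop}\label{BMS}{\rm (\cite[Theorem 3.4, Corollary 3.9]{BMS})}
The group $G_0$ is contained in the group generated by $W(X)$ and the image of $\Aut(X)$. The action of $\Aut(X)$ on the hyperbolic space ${\bf H}^9$ of $L$ has finite kernel and is geometrically finite.
\end{prop}

For the next statement in other situations, compare \cite{Al} and \cite{BG2}.

\begin{lemma}\label{roots}
The set $\Phi$ consists of all roots whose class lies in $\Delta$.
\end{lemma}

\begin{proof}
By Proposition \ref{BMS}, $G_0$ preserves $\Phi$. So it suffices to show that $G_0$ is transitive on the roots in a given class. Equivalently, the stabilizer of a root $x$ must map onto the stabilizer ${\bf Z}/2{\bf Z}\times{\rm Sp}_8({\bf F}_2)$ of its class $\bar x$. The roots of $x^\perp\cong\langle2\rangle\oplus E_8$ represent all 255 vectors $v\ne\bar x$ with $q(v)=1$ and $v\cdot\bar x=0$, and the transvections in these vectors generate that stabilizer.
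\end{proof}

\begin{prop}\label{graph}
{\rm (1)} If $X$ and $X'$ have the same type, then some isometry $\Num(X)\to\Num(X')$ identifies their sets of $(-2)$-curves. It makes the images of $\Aut(X)$ and $\Aut(X')$ commensurable.

{\rm (2)} The abstract dual graph of $X$ determines the cardinalities of the components of $\Delta$ and the dimension of the span of $\Delta$.
\end{prop}

\begin{proof}
(1) Lift an isometry which identifies $\Delta(X)$ with $\Delta(X')$. By Lemma \ref{roots} it identifies the sets $\Phi$, and after composition with an element of $W(X')$ it identifies the nef cones. By Proposition \ref{BMS}, both images have finite index in the stabilizer of this cone.

(2) We may assume $\Delta\neq\emptyset$. Let $\Lambda\subset L$ be the span of $\Phi$, and let $x\in\Phi$. If $y\in x^\perp$ is isotropic, then $x+2y\in\Phi$. Such $y$ generate $x^\perp$, so $\Lambda$ contains $2y$ whenever $x\cdot y$ is even. Thus $\Lambda$ has rank 10, and it contains $2L$ if $|\Delta|\ge2$. The dual graph determines the pair $(\Lambda,\Phi)$. If $|\Delta|\ge 2$, the discriminant of $\Lambda$ gives the dimension of the span of $\Delta$.

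Let $\Psi$ be a set of roots preserved by a torsion-free subgroup $\Gamma\subset\Or^+(\Lambda)$ of finite index. The hyperplanes $x^\perp$, $x\in\Psi$, define a hypersurface of finite volume in ${\bf H}^9/\Gamma$. The ratio of its volume to that of ${\bf H}^9/\Gamma$ does not depend on $\Gamma$, and we call it the density of $\Psi$. The 496 classes of roots modulo $2L$ are permuted transitively by $\Or^+(L)$, so they all have the same density $c>0$. Hence $\Phi$ has density $c|\Delta|$, and the graph determines $|\Delta|$.

Now join two elements of $\Phi$ if their product is odd. The components with more than one element are the preimages of the components of $\Delta$ with more than one element. Their densities give the cardinalities of the latter.
\end{proof}

\subsection{Genus one fibrations}

A genus one fibration on $X$ has two double fibers if $X$ is classical and one if $X$ is supersingular. A reducible double fiber is of additive type (see \cite[Proposition 2.5]{KKM}). The classes of the half-fibers are the primitive nef isotropic vectors of $L$.

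Let $0\ne f\in V$ with $q(f)=0$. Then $f^\perp/f\cong E_8/2E_8$, and the vectors with $q=1$ in this space correspond to the pairs $\pm x$ of roots of $E_8$. So the image of $\Delta\cap f^\perp$ is a root subsystem $R(f)$ of $E_8$. After applying an element of $W(X)$, which preserves each component of $\Delta$, we may assume that $f$ is the class of a half-fiber $F$. The following way of reading off the fibers appears in \cite{BG1}.

\begin{lemma}\label{fibers}
The irreducible summands of $R(f)$ are the root systems of the reducible fibers of $|2F|$. For $v\in\Delta\cap f^\perp$, the corresponding fiber is double if and only if $v+f\in\Delta$. The Mordell--Weil group of the Jacobian fibration has rank $8-\rk R(f)$.
\end{lemma}

\begin{proof}
Since $F$ is nef, the elements of $\Phi\cap F^\perp$ are supported on fibers. They are therefore the real roots of the affine root systems of the reducible fibers. The minimal imaginary root is $F$ for a double fiber and $2F$ for a simple one. The last assertion is the Shioda--Tate formula.
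\end{proof}

\subsection{Transvections}

\begin{prop}\label{trans}{\rm (McLaughlin \cite{Mc}, Janssen \cite{J})}
Let $B$ be a non-degenerate symplectic ${\bf F}_2$-space. Let $D\subset B$ be a spanning set which is one orbit of the group generated by its transvections. Then $D=B\setminus\{0\}$, or $D=Q^{-1}(1)$ for a quadratic form $Q$ with the given polar form, or $B\cong V_m$ for some $m$ and $D$ is the set of duads.
\end{prop}

\section{Conductrix}\label{cond}

\subsection{The canonical cover}

The space $H^0(X,\Omega^1_X)$ is spanned by one form $\eta$. The canonical cover is locally given by $z^2=g$, where $dg$ is a unit multiple of $\eta$. The divisorial part of the zero scheme of $\eta$ is $2A$, where $A$ is the \emph{conductrix}. Let $Z$ be the normalization of the canonical cover. The cover is normal exactly when $A=0$.

\begin{prop}\label{ES}{\rm (Ekedahl and Shepherd-Barron \cite{ES}; see \cite[\S3.1]{KKM})}

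{\rm (1)} The sheaf $\omega_Z$ is the pullback of $\calO_X(-A)$. If $A\ne0$, then $A$ is connected and supported on $(-2)$-curves, and the singularities of $Z$ are $4A_1$ or $D_4$.

{\rm (2)} If $t$ is a coordinate on the base of a genus one fibration, then $k(Z)=k(X)(\sqrt t)$. If the fibration is elliptic, then $A$ lies in a fiber. If it is quasi-elliptic, then the curve of cusps, which is a $2$-section, is the only horizontal component of $A$ and has multiplicity $1$.
\end{prop}

\begin{prop}\label{Mat}{\rm (Ekedahl, Hyland and Shepherd-Barron \cite{EHS}, Matsumoto \cite[Theorems 1.2, 1.4]{Mat})}
Let $A=0$. Then $h^0(Z,T_Z)=2$, the surface $X$ is the quotient of $Z$ by a vector field, and the singularities of $Z$ are as in one of the following cases.
\begin{itemize}
\item[(a)] $12A_1$. Then $Z$ is the canonical cover of exactly one supersingular quotient.
\item[(b)] $8A_1+D_4$, $6A_1+D_6$ or $5A_1+E_7$. Then $X$ is classical.
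\item[(c)] $3D_4$, $D_4+D_8$, $D_4+E_8$ or $D_{12}$. Then $X$ is supersingular.
\item[(d)] One non-rational point. Then $X$ is supersingular.
\end{itemize}
\end{prop}

\begin{lemma}\label{elliptic}
In case {\rm (d)}, $X$ contains no $(-2)$-curve.
\end{lemma}

\begin{proof}
On a $(-2)$-curve $C$, the form $\eta$ restricts to a non-zero section of the conormal bundle, which has degree 2. At a zero of this section choose formal coordinates with $C=\{y=0\}$. After subtracting a square we have $g=yh$, where $h(x,0)$ has order 1 or 2. In the first case $g$ contains the term $xy$. In the second case its quadratic part is a square and its cubic part $y(cx^2+\cdots)$, $c\neq 0$, is not a cube. So $Z$ has a rational double point, which is a contradiction.
\end{proof}

We exclude case (d) for the rest of this section. Let $Y$ be the minimal resolution of $Z$ and let $\pi:Y\to X$ be the induced map, so that $K_Y=-\pi^*A$. Put $N=\NS(Y)$ and $M=(\pi^*L)^\perp$. The exceptional curves span $M\otimes{\bf Q}$. Each $x\in N$ can be written as
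\begin{equation}\label{decomp}
x=\tfrac12\pi^*\pi_*x+m(x),\qquad m(x)\in M^*,\qquad x^2=\tfrac12(\pi_*x)^2+m(x)^2.
\end{equation}

\begin{lemma}\label{curves}{\rm (cf. \cite[Definition-Lemma 0.8]{ES})}
Let $C\not\subset A$ be a $(-2)$-curve, and let $\tilde C\subset Y$ be the integral curve dominating it. Then $\pi_*\tilde C=C$, and $(A\cdot C,\,m(\tilde C)^2)$ is $(1,0)$ or $(0,-1)$.
\end{lemma}

\begin{proof}
If $\pi_*\tilde C=sC$, then $2p_a(\tilde C)-2=-s^2+m(\tilde C)^2-sA\cdot C$. The last two terms are non-positive. Hence $s=1$ and both sides equal $-2$.
\end{proof}

\subsection{The case $A=0$}

Here $Y$ is a supersingular $K3$ surface. Let $\sigma$ be its Artin invariant. Each root system in Proposition \ref{Mat} contains twelve mutually orthogonal roots. Choose any such roots $e_1,\dots,e_{12}\in M$. The sublattice $\pi^*L\oplus\langle e_1,\dots,e_{12}\rangle$ also underlies the period map of \cite{EHS}.

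Every $x\in N^*$ has the form $\frac12\pi^*y+\frac12\sum m_ie_i$ with $y\in L$ and $m_i\in{\bf Z}$. By Rudakov and Shafarevich \cite{RS}, $x^2\in{\bf Z}$ for all $x\in N^*$. Hence the set $I(x)=\{i: m_i\text{ odd}\}$ is even, and consequently $e=\frac12\sum e_i$ lies in $N$. Let $N_0\subset N$ be generated by $\pi^*L$, the $e_i$ and $e$. Its discriminant is $2^{20}$ up to sign. Put $H=I(N)\subset V_{12}$.

\begin{prop}\label{duads}
The map $I$ induces an isomorphism $N/N_0\cong H$, so $\dim H=10-\sigma$. The map $\varphi:H\to V$ induced by $\pi_*$ preserves $q$, and
$$\Delta=\{\varphi(h) : h\in H\text{ is a duad}\}.$$
Moreover, $\varphi$ is injective if and only if the singularities of $Z$ are $12A_1$.
\end{prop}

\begin{proof}
The map $x\mapsto(\pi_*x,I(x))$ identifies $N/N_0$ with a subspace $\tilde H\subset V\oplus V_{12}$. Since $N$ is even, $q(v)=q(h)$ for all $(v,h)\in\tilde H$. Let $\Delta'$ be the set of $v$ such that $(v,h)\in\tilde H$ for some duad $h$. This set is closed, and it contains $\Delta$ by Lemma \ref{curves}. In particular it is stable under $W(X)$.

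Let $y\in L$ be a root with class in $\Delta'$. Then $N$ contains a root $\frac12(\pi^*y+e_i+e_j)$. By Riemann--Roch on $Y$, either $y$ or $-y$ is effective. The same holds for every $W(X)$-translate of $y$, so $y^\perp$ meets the interior of no chamber. Hence $y\in\Phi$, and $\Delta'=\Delta$.

Suppose that $(v,0)\in\tilde H$ with $v\ne0$. Then $q(v)=0$ and $v\perp\Delta$. So $v$ is fixed by $W(X)$ and is the class of a half-fiber $F$. As $\pi^*F$ is twice a nef isotropic class, $h^0(\pi^*F)\ge3$. But $\pi_*\calO_Y$ is an extension of $\omega_X$ by $\calO_X$, so $h^0(\pi^*F)\le h^0(F)+h^0(F+K_X)=2$. This contradiction shows that $\tilde H$ is the graph of a map $\varphi:H\to V$.

Finally, a non-zero element of $\Ker\varphi$ has $q=0$, so it is a tetrad. Such tetrads correspond to the roots of $M$ other than the $\pm e_i$, and every root of $M$ is, up to sign, a sum of exceptional curves.
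\end{proof}

\subsection{The case $A\ne0$}

Here $Y$ is rational, because $b_1(Y)=0$ and $-K_Y$ is effective and non-zero. So $N$ is unimodular of rank 14. Put
$$T=\{v\in V:\pi^*v\in2N\},\qquad T_1=\{v\in T:q(v)=1\}.$$

\begin{lemma}\label{T}
We have $M\cong D_4$ and $\dim T=4$. The image of $\pi_*N$ in $V$ is $T^\perp$, and it contains $T$. The function $q(v)+A\cdot v$ is $0$ on $T$ and $1$ on $T^\perp\setminus T$.
\end{lemma}

\begin{proof}
The lattice $M$ is orthogonal to $K_Y$, hence even, hence $4A_1$ or $D_4$. Since $N$ is unimodular, $m:N\to M^*$ is surjective. By (\ref{decomp}), all squares in $M^*$ are integers, so $M\cong D_4$. The primitive closure of $\pi^*L$ therefore has discriminant $4=2^{10}/|T|^2$, which gives $\dim T=4$.

By unimodularity, $v\in T$ if and only if $v\cdot\pi_*x$ is even for all $x\in N$. Also $v=\pi_*(\frac12\pi^*v)$ for $v\in T$. For $v=\pi_*x$, the congruence $x^2\equiv K_Y\cdot x$ gives $q(v)+A\cdot v\equiv m(x)^2\bmod 2$. An element of $D_4^*$ has even square exactly when it lies in $D_4$, and $m(x)\in M$ means $v\in T$.
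\end{proof}

\begin{lemma}\label{MMP}
{\rm (1)} $X$ has a quasi-elliptic fibration.

{\rm (2)} If $|2F|$ is quasi-elliptic, then $T_1$ consists of the classes of eight mutually orthogonal roots in $\Phi\cap F^\perp$.

{\rm (3)} If the singularities of $Z$ are $4A_1$, then $X$ is classical {\rm (cf. \cite[Corollary 3.7]{KKM})}.
\end{lemma}

\begin{proof}
(1) Run the minimal model program on $Z$. The strict transform of a contracted curve is a $(-1)$-curve $x$ with $(x-m(x))^2<0$. Thus $m(x)^2>-1$, and so $m(x)=0$. Hence each step contracts a $(-1)$-curve in the smooth locus and leaves $M$ unchanged.

If the program ended with Picard number 1, the resolution would have Picard number 5 and $K^2=5$. Then $M=K^\perp$ would have discriminant 5, which is false. So $Y$ has a fibration whose fiber $G$ satisfies $G\perp M$ and $K_Y\cdot G<0$. The class $\pi_*G$ is nef and isotropic, and $A\cdot\pi_*G>0$. Its fibration is quasi-elliptic by Proposition \ref{ES}.

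(2) We have $A\cdot F=1$, so $K_Y\cdot\pi^*F=-2$. Hence $G=\pi^*F$ is the fiber class of a genus zero fibration on $Y$. Run the program on $Z$ over its base. It ends with a surface $Z_0$ of Picard number 2, after eight steps of the above kind.

Let $x_1,\dots,x_8$ be the total transforms on $Y$ of the contracted curves. They are connected, effective, mutually orthogonal of square $-1$, and orthogonal to $M$ and $G$. So the $\pi_*x_i$ are mutually orthogonal roots with classes in $T_1$. Each is supported on one fiber, hence lies in $\Phi$. Their classes are distinct, since they are orthogonal roots of $F^\perp/F\cong E_8$. As $q$ is linear on $T$, the set $T_1$ has no other elements.

(3) On the resolution of $Z_0$, a fiber which contains an exceptional curve has just one other component $x$, a $(-1)$-curve. The equations $K\cdot G=-2$ and $G\cdot x=G\cdot e_i=0$ show that this fiber is $2x+e_1+e_2$, with two exceptional curves $e_1,e_2$. So there are two such fibers. Their push-forwards to $X$ are two distinct members of $|2F|$ which are divisible by 2 as divisors.
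\end{proof}

\begin{lemma}\label{three}
There are no $(-2)$-curves $C_1,C_2,C_3$ disjoint from $A$ such that $C_1\cap C_2$ has at most one point and $C_3$ is disjoint from $C_1\cup C_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{curves}, $m(\tilde C_i)^2=-1$. In the case $D_4$, all three curves pass through the image of the singular point. In the case $4A_1$, each passes through the images of two singular points, and we would need five such points.
\end{proof}

\section{Possible dual graphs}\label{possible}

In this section we prove part (A) of Theorems \ref{mainS} and \ref{mainC}.

\subsection{Surfaces with $A=0$}\label{possible0}

By Lemma \ref{elliptic} we may use Proposition \ref{duads}. The duads in $H$ form a set $\Delta_{\lambda_0}$ for some partition $\lambda_0$. Choose a refinement $\lambda$ of $\lambda_0$, as fine as possible, such that $\varphi(\Delta_\lambda)=\Delta$. Put $J=S_\lambda\cap\Ker\varphi$.

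Suppose first that $J=0$. If $\lambda$ had exactly two odd blocks, a duad joining them would lie in $S_\lambda$, because its complement meets every block evenly. Its image would lie in $\Delta=\varphi(\Delta_\lambda)$, contrary to $J=0$. If all parts were divisible by 4, then $S_{(4,4,4)}$ would embed in $V$. This space is the orthogonal sum of three anisotropic planes and a plane on which $q=0$. But the orthogonal complement of three such anisotropic planes in $V$ has Witt index 1. Thus $\lambda$ is admissible and $X$ is of type $[\lambda]$.

Suppose now that $J\ne0$. A non-zero element of $J$ has $q=0$ and is orthogonal to $S_\lambda$. So it is represented by a union $I$ of even blocks with $|I|=4$ or $8$. If $|I|=4$, we could refine the blocks in $I$ from $(4)$ to $(3,1)$, or from $(2,2)$ to $(2,1,1)$, without changing $\varphi(\Delta_\lambda)$. Hence $|I|=8$, and for the same reason the complement of $I$ contains odd blocks. The even blocks then contain at most ten letters. The sum of two different such sets $I$ would have at most four elements, so $J=\{0,I\}$. The complement of $I$ is divided as $(1,1,1,1)$, $(2,1,1)$ or $(3,1)$. Therefore $X$ is of type $[\mu;i]$ with $i=0,1$ or $2$, and $\dim S_\lambda=8-\ell(\mu)+i$.

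In this last case $X$ is classical. Otherwise we are in case (c) of Proposition \ref{Mat}. Each root system there contains $3D_4$, so we can choose the $e_i$ such that $\Ker\varphi$ contains three disjoint tetrads. Every duad of $H$ lies in one of them. Two duads in the same tetrad have equal or non-orthogonal images. Hence $\Delta$ has no four mutually orthogonal elements, whereas $[\mu;i]$ has.

\subsection{Surfaces with $A\ne0$}

Let $\Delta_0\subset\Delta$ be the closed set generated by $T_1$ and the components of $A$. Let $\Delta_1$ be the one generated by the $(-2)$-curves disjoint from $A$. Let $S$ be the span of $\Delta_0$. It contains $T$. By Lemmas \ref{curves} and \ref{T},
$$\Delta=\Delta_0\cup\Delta_1,\qquad \Delta_1\subset S^\perp\subset T^\perp.$$

Distinct components $C,C'$ of $A$ satisfy $C\cdot C'\le1$. Indeed, otherwise $C+C'$ is nef and $h^0(\Omega^1_X)\ge h^0(2C+2C')\ge2$. Since $A$ is connected and $A\cdot v=1$ for $v\in T_1$, the set $\Delta_0$ is connected. In particular it is disjoint from $S^\perp$.

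By Lemma \ref{T}, the vectors of $S^\perp$ with $q=0$ form the subspace $U=S^\perp\cap T$. Thus $S^\perp=U\perp P$ with $P$ anisotropic, where $d=\dim U\le3$ and $p=\dim P\le2$. The transvections of $\Delta_0$ fix $U$, and $T_1+U=T_1$. Hence $\Delta_0+U=\Delta_0$.

\begin{lemma}\label{Delta0}
The set $\Delta_0$ is one of the eleven sets in Table {\rm\ref{types}}.
\end{lemma}

\begin{proof}
Put $\bar S=S/U$ and $\bar\Delta_0=\Delta_0/U$. The radical of $\bar S$ is $P$ if $p=1$, and is zero otherwise. Let $B$ be the quotient of $\bar S$ by its radical. Then $\bar\Delta_0$ maps bijectively onto a set $D\subset B$ to which Proposition \ref{trans} applies.

Suppose that $D$ is the set of duads of $V_m$. If $m\ge9$, then $d\le1$, so the image of $T_1$ contains four distinct mutually orthogonal elements with sum zero. But four disjoint duads have non-zero sum in $V_m$. For $m=3,4,5,8$ we have $D=Q^{-1}(1)$ for a quadratic form $Q$, and for $m=6$ we have $D=B\setminus\{0\}$. So only $m=7$ needs separate attention.

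Let $p=1$. No quadratic form $Q$ on $B$ with the given polar form equals 1 on $D$. Indeed, $q+Q$ would be a non-zero linear form on $\bar S$ vanishing on $\bar\Delta_0$. So $D=B\setminus\{0\}$ and $\dim B\ge4$, which gives $O_5$, $O_7$ and $O_9$.

Let $p\ne1$. Then $q$ is the only such form. So either $D=q^{-1}(1)$, or $m=7$ and $\Delta_0=\Sigma_7$. Finally, $O_4^+$ is excluded because it is not connected.
\end{proof}

We next compute the fibrations. For $0\ne f\in V$ with $q(f)=0$ we distinguish three cases:
$$\text{(i) } f\in U \text{ or } f\notin U^\perp,\qquad\text{(ii) } f\in S\setminus U,\qquad\text{(iii) } f\in U^\perp\setminus S.$$

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
$\Delta_0$ & (i) & (ii) & (iii)\\ \hline
$O_2^-$ & $D_4$ & -- & $8A_1$\\
$O_4^-$ & $D_5$ & $D_4$ & $D_4+4A_1$\\
$O_6^-$ & $E_6$ & $D_5$ & $D_6+2A_1$\\
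$O_8^-$ & -- & $E_6$ & $E_7+A_1$\\ \hline
$O_5$ & $D_6$ & $D_4+4A_1$ & $2D_4$\\
$O_7$ & $E_7$ & $D_6+2A_1$ & $D_8$\\
$O_9$ & -- & $E_7+A_1$ & $E_8$\\ \hline
$\Sigma_7$ & $D_7$ & $2D_4$ & --\\
$O_6^+$ & $D_8$ & $2D_4$ & --\\
$O_8^+$ & $E_8$ & $D_8$ & --\\
$O_{10}^+$ & -- & $E_8$ & --\\ \hline
\end{tabular}
\medskip
\caption{The part of $R(f)$ coming from $\Delta_0$. A dash means that there is no such $f$.}
\label{fibtable}
\end{table}

\begin{lemma}\label{table}
{\rm (1)} The image of $\Delta_0\cap f^\perp$ in $R(f)$ is given by Table {\rm\ref{fibtable}}.

{\rm (2)} In case {\rm (ii)} the summands of type $D$ or $E$ belong to double fibers, except that for $\Sigma_7$ exactly one of the two does. In case {\rm (iii)} they belong to simple fibers.

{\rm (3)} In case {\rm (ii)} with $p=1$, and in case {\rm (iii)} with $p=2$, the number of double fibers of type $\III$ is $|\Delta_1\cap f^\perp|$.

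{\rm (4)} A quasi-elliptic fibration belongs to an entry of rank $8$ in column {\rm (ii)} or {\rm (iii)}, and $R(f)$ equals that entry. Its fibers and their multiplicities therefore determine $\Delta_0$.
\end{lemma}

\begin{proof}
(1) We identify a root system with the graph on its pairs $\pm x$ in which non-orthogonal pairs are joined. The sets $q^{-1}(1)$ in non-degenerate quadratic spaces of small dimension have the following graphs.
$$\begin{array}{c|c|c|c|c|c|c|c|c|c}
1&2^-&3&4^-&4^+&5&6^-&6^+&7&8^+\\ \hline
A_1&A_2&A_2+A_1&A_4&2A_2&A_5+A_1&E_6&A_7&E_7+A_1&E_8
\end{array}$$
Write $\Psi[j]$ for the preimage of a closed set $\Psi$ under a linear surjection with $j$-dimensional kernel. Then $A_1[j]=2^jA_1$, $A_{m-1}[1]=D_m$ and $A_2[2]=D_4$.

In case (i) the image is isomorphic to $\Delta_0/\langle w\rangle=\bar\Delta_0[d-1]$, where $w\in U$ satisfies $w=f$ or $w\cdot f=1$. Next let $\Delta_0\ne\Sigma_7$. In case (ii) the image is $q^{-1}(1)[d]$ for the space $(\bar S\cap f^\perp)/f$, which has the same sign as $\bar S$. In case (iii) it is $q^{-1}(1)[d]$ for the hyperplane $\bar S\cap f^\perp$, which is non-degenerate and has sign $+$ if $p=1$. For $\Sigma_7$ in case (ii), $f$ maps to a tetrad in $V_7$. The six duads inside it and the three duads outside it each give $A_2[2]$.

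(2) We apply Lemma \ref{fibers} to $v\in\Delta_0\cap f^\perp$. If $v+f\in S^\perp$, then $v$ is orthogonal to $\Delta_0\cap f^\perp$ and gives a summand $A_1$. Otherwise $v+f\in\Delta$ if and only if $v+f\in\Delta_0$. This never holds in case (iii). It always holds in case (ii), except over the three duads outside the tetrad for $\Sigma_7$.

(3) In both situations $u+f\in\Delta_0$ for every $u\in\Delta_1\cap f^\perp$. By the description in (1), no summand $A_1$ has two preimages in $\Delta_0$. So the double fibers of type $\III$ correspond to the pairs $\{u,u+f\}$.

(4) By Lemma \ref{MMP} we have $f\in T^\perp\subset U^\perp$, and the image of $T_1$ has rank 8. Also $f\notin U$, because $A\cdot f=1$. A root of $R(f)$ outside the image of $\Delta_0$ would be orthogonal to this image, which is impossible.
\end{proof}

\begin{lemma}\label{Delta1}
The pair $(\Delta_0,\Delta_1)$ is one of those allowed for $X$ in Table {\rm\ref{types}}.
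\end{lemma}

\begin{proof}
If $p=0$, then $\Delta_1=\emptyset$. For $O_6^+$, a fibration of case (ii) has two double fibers, so $X$ is classical.

If $p=1$, take $f$ in case (ii). Then $\Delta_1\subset f^\perp$, and by Lemma \ref{table} there are at least $1+|\Delta_1|$ double fibers. So $|\Delta_1|\le1$, and $\Delta_1=\emptyset$ if $X$ is supersingular.

Let $p=2$. Two elements of $\Delta_1$ are joined exactly when they lie in different cosets of $U$. So either $\Delta_1$ lies in one coset, or it is connected. In the second case it is stable under translation by the difference of any two of its elements in the same coset, and hence $\Delta_1=A_2[j]$ for some $j$. It remains to show that a coset contains at most two elements of $\Delta_1$, and at most one if $X$ is supersingular.

Let $u,u+w\in\Delta_1$ with $0\ne w\in U$, and take $f=w$. By Lemma \ref{fibers}, $\Delta_0$ gives one double fiber and $u$ gives another. So $X$ is classical. Suppose that $u+U$ contains a third element of $\Delta_1$. If $\Delta_1\subset u+U$, then the second double fiber is of type $\III$, and the third element gives a further reducible fiber. If $\Delta_1=A_2[j]$ with $j\ge2$, then the second double fiber has root system $A_3$ or $D_4$. Being additive, it is of type $\I_0^*$. The components of these fibers have classes in $\Delta_1$, so they are disjoint from $A$. Both cases contradict Lemma \ref{three}.
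\end{proof}

We have obtained $46+15+28=89$ classical and $46+18=64$ supersingular types. The components of $[\lambda]$ and $[\mu;i]$ have $\binom m2$ elements with $m\le10$. The numbers $|\Delta_0|$ in Table \ref{types} are distinct and are not of this form. Hence the cardinalities of the components distinguish all types, except for the pairs $[\mu;0]$ and $[\mu,1^4]$. The spans of these two sets have different dimensions. Part (A) of both theorems now follows from Proposition \ref{graph}.

\section{Enriques surfaces of type $[\lambda]$ and $[\mu;i]$}\label{normal}

We start from three known examples.

\begin{prop}\label{Kondo}{\rm (Kond\=o \cite[Theorem 1.1, \S3]{Ko2})}
There are classical Enriques surfaces, named {\rm VII}, {\rm MI} and {\rm MII}, for which $Y$ is a $K3$ surface with $\sigma=1$. The singularities of $Z$ are $12A_1$, $12A_1$ and $8A_1+D_4$, respectively. A surface {\rm VII} has exactly $20$ $(-2)$-curves, and a surface {\rm MI} has at least $30$.
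\end{prop}

For these surfaces, and for any choice of the $e_i$, the space $H$ is a hyperplane $v^\perp\subset V_{12}$, and $\Ker\varphi\subset\langle v\rangle$. For MII the kernel is non-zero, so $v$ is a tetrad. For the other two $\varphi$ is injective, so $v$ is not a tetrad by Subsection \ref{possible0}. Their types differ by Proposition \ref{graph}. Hence one is $[10,2]$ and the other is $[6,6]$.

We also use that supersingular $K3$ surfaces with Artin invariant $\sigma$ have $\sigma-1$ moduli (\cite{A2}, \cite{RS}; see \cite[\S2]{Ko2}). With Proposition \ref{Mat}, this gives
\begin{equation}\label{bound}
\td(Z)\le9-\dim H,\qquad \td(Z)\le\td(X)\le\td(Z)+1.
\end{equation}
Moreover $\td(X)=\td(Z)$ if $X$ is supersingular and $Z$ has $12A_1$.

\begin{lemma}\label{deform}
Let $X_0$ be a surface in Proposition {\rm\ref{Kondo}}, with invariants $(H,\varphi)$ for a suitable choice of the $e_i$. For every subspace $H_1\subset H$ there is a classical Enriques surface over $k$ with invariants $(H_1,\varphi|_{H_1})$. Over an extension of $k$ there is one with $\td\ge10-\dim H_1$.
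\end{lemma}

\begin{proof}
The form $\eta$ gives an exact sequence $0\to\omega_{X_0}\to T_{X_0}\to\mathcal I\to0$, where $\mathcal I$ is the ideal of its zeros. So $h^0(T_{X_0})=h^2(T_{X_0})=0$ and $h^1(T_{X_0})=10$. Also $h^1(\calO_{X_0})=h^2(\calO_{X_0})=0$. Hence $X_0$ is a fiber of a projective family of classical Enriques surfaces over a smooth 10-dimensional variety $B$, with bijective Kodaira--Spencer maps. For the geometric fiber over a point $b$, the number $\td$ is the dimension of the closure of $b$.

The canonical covers form a flat family. By Artin \cite{A1}, it has a simultaneous minimal resolution, as an algebraic space, over a complete local domain $R$ which is a finite extension of $\hat\calO_{B,0}$. Let $N$ be the N\'eron--Severi lattice of the closed fiber. For $\xi\in{\rm Spec}\,R$, specialization identifies the N\'eron--Severi lattice of the geometric fiber over $\xi$ with a sublattice $N_\xi\subset N$ containing $\pi^*L$. By Deligne \cite[Proposition 1.5]{De}, the locus over which a class $x\in N$ extends is defined by one equation $g_x\in R$. Thus $x\in N_\xi$ if and only if $g_x(\xi)=0$.

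Choose the $e_i$ on the geometric generic fiber. Then $N_0\subset N_\xi$ for all $\xi$, and the fiber over $\xi$ has invariants $H_\xi=N_\xi/N_0\subset H$ and $\varphi|_{H_\xi}$. For a subspace $H_1\subset H$ of dimension $j$, the set
$$B(H_1)=\{\xi : H_1\subset H_\xi\}$$
is defined by $j$ equations, so its dimension is at least $10-j$. By (\ref{bound}), $\dim B(H)\le1$. Since $B(H)$ is cut out of $B(H_1)$ by $9-j$ equations, we get $\dim B(H_1)=10-j$. This holds for every subspace. Therefore $H_\xi=H_1$ at the generic point $\xi$ of a component of $B(H_1)$, and the fiber over $\xi$ has $\td\ge10-j$.

Finally, spread out this fiber, the resolution of its cover and a basis of $N_\xi$ over a variety over $k$. The lattice $N_\xi$ has finitely many overlattices. The locus where a given line bundle becomes divisible by 2 is constructible. So a general closed fiber has the same lattice and the same invariants.
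\end{proof}

\begin{theorem}
Part {\rm (B)} of Theorems {\rm\ref{mainS}} and {\rm\ref{mainC}} holds for the types $[\lambda]$ and $[\mu;i]$.
\end{theorem}

\begin{proof}
If the number of odd parts of a partition $\lambda$ of 12 is not 2, then the only duads in $S_\lambda$ are those of $\Delta_\lambda$.

Let $\lambda$ be admissible. Then one part, or the sum of two odd parts, is $2$ modulo 4. So $\lambda$ refines $(10,2)$ or $(6,6)$. Lemma \ref{deform}, applied to VII or MI with $H_1=S_\lambda$, gives a classical surface of type $[\lambda]$ whose cover has $12A_1$. By Proposition \ref{Mat} this cover also has a supersingular quotient. For both quotients $\pi^*L$ is the orthogonal complement of the $e_i$, because $\pi^*L$ is primitive by Proposition \ref{duads}. So the two quotients have the same type.

For $[\mu;i]$ we use MII. Divide the complement of the tetrad $v$ according to $\mu$, and divide $v$ as $(1,1,1,1)$, $(2,2)$ or $(4)$ for $i=0,1$ or $2$. For the resulting partition $\lambda$, the space $H_1=S_\lambda$ has dimension $8-\ell(\mu)+i$ and gives the type $[\mu;i]$.

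In all cases $10-\dim H_1$ is the entry ``dim'' of Table \ref{types}. Lemma \ref{deform} and (\ref{bound}) give the lower bounds for the numbers of moduli. Conversely, Subsection \ref{possible0} shows that $\dim H\ge\dim H_1$ for every surface of the given type. The inequality is strict in case (c) of Proposition \ref{Mat}, where $\varphi$ is injective on $S_\lambda$ but not on $H$. So (\ref{bound}) gives the upper bounds. Case (d) concerns only $[1^{12}]$, and supersingular Enriques surfaces have 9 moduli in total (Liedtke \cite{L}).
\end{proof}

\section{Enriques surfaces of type $\Delta_0+\Delta_1$}\label{nonnormal}

\subsection{Equations}

Let $a_0\in k$, $a_1=\alpha_0+\alpha_1t$ and $a_2=\beta_0+\beta_1t+\beta_2t^2$, with $(a_1,a_2)\ne(0,0)$. Consider the equations
\begin{align}
y^2+t^2a_1y&=tx^4+t^3a_0x^2+t^3a_2x+t^3+t^7,\tag{C}\label{C}\\
y^2+a_1y&=tx^4+ta_0x^2+a_2x+t^7.\tag{S}\label{S}
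\end{align}
The substitution $(t,x,y)\mapsto(1/t,x/t^2,y/t^5)$ preserves the shape of (\ref{C}), and it turns (\ref{S}) into the form used in \cite{KS}. The scalings $(t,x,y)\mapsto(c^2t,c^3x,c^7y)$ preserve the shape of (\ref{S}) and act on all its parameters with non-zero weights.

\begin{prop}\label{KS}{\rm (Katsura and Sch\"utt \cite[Theorem 1.1, \S\S7--8]{KS})}
Equation {\rm (\ref{C})} defines a quasi-elliptic fibration on a classical Enriques surface, with double fibers over $0$ and $\infty$. Equation {\rm (\ref{S})} defines one on a supersingular Enriques surface, with double fiber over $\infty$. Every quasi-elliptic fibration on an Enriques surface arises in this way.

The curve of cusps is $x=\infty$. Away from it and the double fibers, $X$ is the minimal resolution of the affine surface, which has only rational double points there. The reducible fibers lie over the zeros of
$$\delta=(a_1^2t+a_0^2t^2)a_1^4+a_2^4,$$
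viewed as a form of degree $8$. Zeros of order $1,4,6,7$ give fibers of type $\III,\I_0^*,\I_2^*,\III^*$. A zero of order $8$ gives $\I_4^*$ if $a_0\ne0$, and $\II^*$ if $a_0=0$.
\end{prop}

Let $F$ be a half-fiber of this fibration and $f\in V$ its class.

\subsection{The case $p\le1$}\label{ple1}

Put $\alpha_1=\beta_2=0$. Then $\delta=\beta_1^4t^4+a_0^2\alpha_0^4t^2+\alpha_0^6t+\beta_0^4$. Proposition \ref{KS} gives the double fiber over $\infty$, and Lemma \ref{table} gives $\Delta_0$:
$$\begin{array}{c|c|c|c}
&\beta_1\ne0&\beta_1=0,\ a_0\ne0&\beta_1=a_0=0\\ \hline
\alpha_0\ne0&\I_0^*,\ O_5&\I_2^*,\ O_7&\III^*,\ O_9\\
\alpha_0=0&\I_0^*,\ \Sigma_7\text{ or }O_6^+&\I_4^*,\ O_8^+&\II^*,\ O_{10}^+
\end{array}$$
There is a second reducible double fiber exactly for (\ref{C}) with $\beta_0=0$. In that case we get $\Delta_1=A_1$ in the first row and $O_6^+$ in the second. Otherwise we get $\Delta_1=\emptyset$ and $\Sigma_7$. So all types with $p\le1$ occur.

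\subsection{The case $p=2$}\label{p2}

Assume that $\alpha_0\alpha_1\ne0$ in (\ref{C}) and $\alpha_1=1$ in (\ref{S}). Let $t_0$ be the zero of $a_1$. All zeros of $\delta$ other than $t_0$ are simple. Consider the successive conditions
\begin{equation}\label{strata}
a_2=a_1b\ \text{ with } b\in k[t],\qquad a_0t_0=b(t_0)^2,\qquad a_0^2=\alpha_1^2t_0.
\end{equation}
Under the first one, $\delta=a_1^4\,(ta_1^2+(a_0t+b^2)^2)$. So the order of $\delta$ at $t_0$ is $0,4,6$ or $7$ according as the first $0,1,2$ or $3$ conditions hold and the next one fails. By Lemma \ref{table}, $\Delta_0$ is $O_2^-,O_4^-,O_6^-$ or $O_8^-$, respectively, and $f$ is in case (iii).

The number $j=|\Delta_1\cap f^\perp|$ counts the double fibers of type $\III$. It is the number of zeros among $\beta_0,\beta_2$ for (\ref{C}). For (\ref{S}) it is 1 if $\beta_2=0$, and 0 otherwise. The set $\Delta_1\cap f^\perp$ is the intersection of $\Delta_1$ with one coset of $U$. Thus $\Delta_1=jA_1$ if $\Delta_1\subset f^\perp$. If $\Delta_1\not\subset f^\perp$, then $\Delta_1=A_2$ for $j=1$, and $\Delta_1=A_3$ for $j=2$.

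\begin{lemma}\label{section}
For {\rm (\ref{C})}, we have $\Delta_1\not\subset f^\perp$ if and only if the polynomials
$$\nu^2+\beta_0\nu+\alpha_0^2\quad\text{and}\quad\nu^2+\beta_2\nu+\alpha_1^2$$
have a common root. For {\rm (\ref{S})}, we have $\Delta_1\not\subset f^\perp$ if and only if
$$\Theta:=a_0+\beta_1^4+t_0^8+a_0^2\beta_2^2+\beta_2^3=0.$$
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $\Delta_1\not\subset f^\perp$ if and only if there is a $(-2)$-curve $C$ with $C\cdot F=1$ other than the curve of cusps. Such a curve is not contained in $A$, and its class is not in $T\subset f^\perp$. By Lemma \ref{curves} it is disjoint from $A$, so its class lies in $\Delta_1$.

Conversely, let $u\in\Delta_1$ with $u\cdot f=1$. Write $L=\langle F,F'\rangle\oplus E_8$ with $F'^2=0$ and $F\cdot F'=1$. Then $u$ is the class of a root $F'+v-(1+v^2/2)F$ with $v\in E_8$. Among the roots $E$ with class in $\Delta_1$ and $E\cdot F=1$, take one of least degree with respect to an ample class. By Lemma \ref{roots} it is a sum of $(-2)$-curves, and one of these, say $C$, has $E\cdot C<0$. If $C\cdot F=0$, reflection in $C$ would lower the degree. So $C\cdot F=1$, and $E-C$ is effective and supported on fibers. If $E\cdot C=-1$, then the class of $C$ is joined to that of $E$. If $E\cdot C=-2$, then $E-C$ is isotropic and orthogonal to $F$ and $C$, so $E=C$. In both cases the class of $C$ lies in $\Delta_1$.

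\emph{Step 2.} Let $C$ be such a curve. By Lemma \ref{curves} and Proposition \ref{ES}, $\tau=\sqrt t$ is a coordinate on $C$. Since $C$ misses the curve of cusps, $x$ and $y$ restrict to Laurent polynomials in $\tau$ for (\ref{C}), and to polynomials for (\ref{S}). Let $x',y'$ be their derivatives, which are functions of $t$. Away from $t_0$ and the double fibers, $t$ and $x$ are local coordinates on $X$. As $C$ is smooth, $x'$ has no zero there.

For (\ref{C}), put $y=\tau x^2+\tau^3+\tau^7+w$. Then
$$w^2+\tau^4a_1w=\tau^5a_1(x^2+\tau^2+\tau^6)+\tau^6(a_0x^2+a_2x).$$
At $\tau=0$ the order of the left side is even or at least 8. The order of the right side is odd and less than 8, unless $x$ has order 1. So $x$ has order 1, and by symmetry it has degree 3. Hence $x'=\kappa a_1$ with $\kappa\in k^*$. Differentiating (\ref{C}) gives $y'=\kappa ta_2$.

For (\ref{S}), put $y=\tau x^2+\tau^7+w$. Then
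$$w^2+a_1w=\tau a_1(x+\tau^3)^2+\tau^2a_0x^2+a_2x.$$
The degree of the left side is even or at most 4. This forces $\deg(x+\tau^3)\le2$. Hence $x'=a_1$ and $y'=a_2$.

\emph{Step 3.} We decide when there is a solution of this shape. For (\ref{C}), write $x=\xi t+\kappa\tau a_1$ and $y=z+\kappa\tau ta_2$, with $\xi\in k$ and $z\in k[t,t^{-1}]$. The equation becomes
$$z^2+t^2a_1z=t^3(\kappa^4a_1^4+\kappa^2a_2^2+1+t^4)+t^4(\kappa^2a_0a_1^2+\xi a_2)+t^5(\xi^4+a_0\xi^2).$$
It forces $z=z_2t^2+z_3t^3$. The coefficients of $t^3$ and $t^7$ say that $1/\kappa$ is a common root of the two polynomials. The coefficients of $t^4,t^5,t^6$ are three equations in $z_2,\xi,z_3$ with highest terms $z_2^2,\xi^4,z_3^2$. They have no common zero at infinity, so they always have a solution.

For (\ref{S}), write $x=\xi+\tau a_1$ and $y=z+\tau a_2$, with $\xi=\xi_0+\xi_1t$ and $z\in k[t]$. The equation becomes
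$$z^2+a_1z=ta_2^2+t\xi^4+t_0^4t^3+a_0t(\xi^2+ta_1^2)+a_2\xi.$$
It forces $z=z_0+z_1t+z_2t^2$. The coefficients of $t^5,t^4,t^3$ give
$$\xi_1^2=\beta_2,\qquad z_2^2=a_0,\qquad z_2=\beta_1^2+t_0^4+a_0\xi_1^2+\beta_2\xi_1.$$
These are compatible exactly when $\Theta=0$. The other three equations, in $z_1,\xi_0,z_0$, have highest terms $z_1^2,\xi_0^4,z_0^2$ and always have a solution.

\emph{Step 4.} A solution defines a rational curve $C$ with $C\cdot F=1$, different from the curve of cusps. It remains to show that $C$ is smooth on $X$. This is clear on the double fibers, and wherever $x'\ne0$ or $y'\ne0$. So we need only consider the point over $t_0$ when $a_2(t_0)=0$.

At this point $t-t_0$ has order 2 and $x$ has a term of order 3. So the curve has an ordinary cusp on the affine surface. The partial derivatives of the equation with respect to $x$ and $y$ vanish there. If the surface were smooth at this point, then $t-t_0$ would lie in the square of the maximal ideal, and it would have order at least 4 on the curve. Hence the point is a rational double point. Its minimal resolution dominates the blow-up of the point, which resolves the cusp.
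\end{proof}

\noindent{\bf Classical case.} Let $\nu_1,\nu_2$ and $\nu_3,\nu_4$ be the roots of the two polynomials in Lemma \ref{section}. They can be chosen freely in $k^*$, and they determine $\alpha_0,\alpha_1,\beta_0,\beta_2$. We obtain $\Delta_1=\emptyset,A_1,2A_1,A_2,A_3$ if the only equalities among them are, respectively,
$$\text{none};\qquad\nu_1=\nu_2;\qquad\nu_1=\nu_2,\ \nu_3=\nu_4;\qquad\nu_1=\nu_2=\nu_3;\qquad\nu_1=\nu_2=\nu_3=\nu_4.$$
The first condition of (\ref{strata}) holds for exactly one value of $\beta_1$. The second then holds for exactly one value of $a_0$, namely $s_3^2/(\alpha_0\alpha_1)^3$. Here $s_3=\beta_0\alpha_1^2+\beta_2\alpha_0^2$ and $s_4=\alpha_0^2\alpha_1^2$ are elementary symmetric functions of the $\nu_i$. The third condition then reads $s_3^8=s_4^7$, and the two sides have different degrees. By scaling the $\nu_i$ we can always make it fail, and we can make it hold if $s_3\ne0$. The latter is true for general $\nu_i$ in the cases $\emptyset,A_1,A_2$. So all classical types with $p=2$ occur, on loci of dimension $d+3-r$.

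\smallskip
\noindent{\bf Supersingular case.} First let $\beta_2=0$. In the space with coordinates $a_0,t_0,\beta_0,\beta_1$, the conditions (\ref{strata}) read
$$\beta_0=\beta_1t_0,\qquad\beta_1^2=a_0t_0,\qquad t_0=a_0^2.$$
They define irreducible varieties $B_3\supset B_2\supset B_1\supset B_0$ with $\dim B_d=d+1$. Put $B_{-1}=\emptyset$. On $B_0$ we have $\Theta=a_0+a_0^6+a_0^{16}$, which has zeros but is not identically zero. So $\Theta=0$ is a non-empty hypersurface in $B_d$, and no component of it lies in $B_{d-1}$. Hence both $A_1$ and $A_2$ occur on $B_d\setminus B_{d-1}$.

Now replace $a_2$ by $a_2+\beta_2a_1^2$. This affects neither the conditions (\ref{strata}) nor $\beta_1$. For general $\beta_2$ we have $\Theta\ne0$, and so $\Delta_1=\emptyset$. Thus all supersingular types with $p=2$ occur, on loci of dimension $d+2-r$ in the slice $\alpha_1=1$.

\subsection{The number of moduli}

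\begin{lemma}\label{rigid}{\rm (cf. \cite{KS})}
Suppose that two equations {\rm (\ref{C})}, or two equations {\rm (\ref{S})}, define isomorphic fibrations over an algebraically closed field $K\supset k$. In the first case they coincide up to the symmetry $t\mapsto1/t$. In the second case, after a scaling, the coefficients of one are algebraic over those of the other.
\end{lemma}

\begin{proof}
Write the first equation as $y^2+g_1y=tx^4+g_2x^2+g_3x+g_4$, and use bars for the second. An isomorphism preserves the cusp of the generic fiber. By Riemann--Roch it has the form
$$t=c\bar t+\gamma,\qquad x=u\bar x+b,\qquad y=v\bar y+h_2\bar x^2+h_1\bar x+z,$$
with $c,\gamma\in K$ and the other coefficients in $K(t)$. Here we may assume $\gamma=0$ for (\ref{C}) and $c=1$ for (\ref{S}). Comparing coefficients gives $v^2=cu^4$, $h_2^2=\gamma u^4$ and
\begin{gather*}
g_1=v\bar g_1,\qquad h_1^2+g_1h_2+g_2u^2=v^2\bar g_2,\qquad g_1h_1+g_3u=v^2\bar g_3,\\
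z^2+g_1z+tb^4+g_2b^2+g_3b=g_4+v^2\bar g_4.
\end{gather*}
If $g_1\ne0$, then $u^2$ is a quotient of polynomials of degree at most 1. If $g_1=0$, then $u^3$ is a quotient of polynomials of degree at most 2. So $u$ is constant, and hence so are $v,h_2,h_1$. The second equation is thus determined by the first together with $c,\gamma,u$.

For (\ref{C}), the order of $z^2+g_1z$ at $t=0$ is even or at least 4. So the last identity forces $b$ to vanish at $0$, and then $v^2=c^3$. By symmetry $v^2=c^7$. Hence $c=u=1$.

For (\ref{S}), expand at $t=\infty$. The degree of $z^2+g_1z$ is even or at most 2. This forces $b=b_1t+\cdots$, $v=1$ and $z=z_3t^3+z_2t^2+\cdots$. The coefficients of $t^6,\dots,t^3$ give
$$z_3^2=\gamma,\qquad b_1^2=\gamma,\qquad z_2^2=\gamma^3+\alpha_1z_3,\qquad\gamma^4=\alpha_1z_2+\alpha_0z_3+a_0b_1^2+\beta_2b_1.$$
Eliminating $z_3,b_1,z_2$ yields a monic equation for $\gamma$.
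\end{proof}

\begin{theorem}
Part {\rm (B)} of Theorems {\rm\ref{mainS}} and {\rm\ref{mainC}} holds for the types $\Delta_0+\Delta_1$.
\end{theorem}

\begin{proof}
Existence was shown in Subsections \ref{ple1} and \ref{p2}. The loci found there, taken modulo scaling for (\ref{S}), have the asserted dimensions. A fibration and an equation for it are defined over any algebraically closed field of definition of $X$. So Lemma \ref{rigid} shows that these dimensions are lower bounds for the numbers of moduli.

For the types in Theorem \ref{mainAut} (1), whose proof does not use the present theorem, the upper bounds are in \cite[Theorem 1.3]{KS}. For the others we choose a suitable fibration. By Lang's list (see \cite[Proposition 2.7]{KKM}), a fibration is quasi-elliptic if its root system is $8A_1$, $D_4+4A_1$, $D_6+2A_1$ or $2D_4$, or if it has fibers $\III^*$ and $\III$. For $O_5$, $O_7$ and $\Sigma_7$, a fibration of case (ii) therefore has an equation as in Subsection \ref{ple1}.

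Let $p=2$. If $\Delta_1=\emptyset$, take any quasi-elliptic fibration. Otherwise take $f=u+v$ with $u\in\Delta_1$ and $v\in\Delta_0$. This is in case (iii) and has $j\ge1$, so it is quasi-elliptic. If $a_1$ does not vanish under a double fiber, the equation lies, up to symmetry or scaling, in the locus of Subsection \ref{p2} for the given type. If it does, then $d=3$ and that fiber is irreducible. In this case either $r=0$ and the bound is trivial, or $X$ is classical with $j=1$ and $r\le2$. In the latter situation two of the six coefficients vanish, so the bound holds as well.
\end{proof}

\section{Automorphism groups}\label{aut}

Let $\rho$ be the maximum of $8-\rk R(f)$, that is, the maximal Mordell--Weil rank of the Jacobian of a genus one fibration on $X$. It depends only on $\Delta$, and it can only increase when $\Delta$ is replaced by a closed subset.

\begin{lemma}\label{hyp}{\rm (cf. \cite{Ki}, \cite{FOY})}
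The group $\Aut(X)$ contains ${\bf Z}^\rho$. It is word-hyperbolic if and only if $\rho\le1$.
\end{lemma}

\begin{proof}
The Mordell--Weil groups act faithfully on $X$, and a hyperbolic group does not contain ${\bf Z}^2$. Conversely, by Proposition \ref{BMS}, $\Aut(X)$ is hyperbolic relative to its maximal parabolic subgroups \cite{Bo}. Such a subgroup fixes a primitive nef isotropic class $F$. A subgroup of finite index in it acts by translations along the orthogonal complement of $R(f)$ in $F^\perp/F$. If $\rho\le1$, it is therefore virtually cyclic. A group which is hyperbolic relative to hyperbolic subgroups is hyperbolic \cite[Corollary 2.41]{O}.
\end{proof}

\begin{lemma}\label{rank}
We have $\rho=0$ for the types in Theorem {\rm\ref{mainAut} (1)}, $\rho=1$ for those in {\rm (2)}, and $\rho\ge2$ otherwise.
\end{lemma}

\begin{proof}
\emph{The types $[\lambda]$.} The set $\Delta\cap f^\perp$ corresponds to a refinement of $\lambda$ in which each block is cut into at most two pieces. Let $\ell'$ be the number of pieces. Then $\rk R(f)=12-\ell'$, unless $f$ is the sum of two duads of $\Delta_\lambda$. In that case $A_3$ collapses to $A_2$, or $2A_1$ to $A_1$, and $\rk R(f)=11-\ell'$.

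For $[10,2]$ we have $\ell'\le4$, with $\ell'=3$ in the exceptional case. So $\rho=0$. For $[6,6]$ we have $\ell'\le4$, and two duads from different blocks give rank 7. So $\rho=1$.

Every other admissible partition consists of four odd parts, or refines $(6,4,2)$ or $(8,2,2)$. This is seen by merging the odd parts in pairs, with one pair of sum 2 modulo 4. For four odd parts, the sum of any two disjoint duads gives rank at most 6. For $(6,4,2)$, the sum of duads from the first two blocks gives rank 6. For $(8,2,2)$, take a vector $f\in V$ which cuts the blocks as $6+2$, $1+1$, $1+1$. Adding a duad of the piece of size 6 changes $q(f)$ and turns $6+2$ into $4+4$. One of these two vectors has $q=0$, and it gives rank 6.

\emph{The types $[\mu;i]$.} They are all contained in $[8;2]$, for which a tetrad of $V_8$ gives $R(f)=3A_2$.

\emph{The types $\Delta_0+\Delta_1$.} We use Table \ref{fibtable}. Every linear form on $S^\perp$ which is non-zero on $U$ is given by some $f$ in case (i), since $q(f)$ can be changed by adding an element of $U$. If $p\le1$, only case (i) can have rank less than 8, and we can choose $f$ in that case with $\Delta_1\cap f^\perp=\emptyset$. So $\rho=2$ for $O_5$, $\rho=1$ for $O_7$ and $\Sigma_7$, and $\rho=0$ for the other sets $\Delta_0$.

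Let $p=2$. Case (iii) always has rank 8. In case (ii), $\Delta_1$ adds $r$ to the rank. In case (i), the least rank added by $\emptyset,A_1,2A_1,A_2,A_3$ is $0,0,0,1,2$, except that $2A_1$ always adds 1 when $d=1$. This gives the following values of $\rho$.
$$\begin{array}{c|ccccc}
&\emptyset&A_1&2A_1&A_2&A_3\\ \hline
O_2^-&4&4&4&3&2\\
O_4^-&4&3&3&2&1\\
O_6^-&3&2&1&1&0\\
O_8^-&2&1&&0&
\end{array}$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{mainAut}}]
The eight graphs of Theorem \ref{KKM} have $\rho=0$, and their types are distinct by Proposition \ref{graph}. So they are exactly the eight types with $\rho=0$. The graph VII has $A=0$ and is therefore $[10,2]$. The others are identified by Lemma \ref{table} (3) and (4) from their quasi-elliptic fibrations, which are listed in \cite[\S14.1]{KKM}. This proves (1). Assertions (2) and (3) follow from Lemmas \ref{hyp} and \ref{rank}.
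\end{proof}

\end{document}
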